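\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\bV}{\mathbf V}
\newcommand{\tD}{\widetilde D}
\newcommand{\St}{\mathrm{St}}
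\numberwithin{equation}{section}
\title[Trilinear forms and Galois cohomology]{On trilinear forms and Galois cohomology for mod $p$ representations of $\GL_2(\Qp)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $p$ be any prime, and let $\pi_1,\pi_2$ be smooth mod $p$ representations of $\GL_2(\Qp)$ of finite length with central characters, the first having only supersingular constituents. We compute the derived Jacquet module of $\pi_1\otimes\pi_2$. We deduce that the extension groups of $\pi_1\otimes\pi_2$ by a principal series are dual to the Galois cohomology of a twist of $\bV(\pi_1)\otimes\bV(\pi_2)$, where $\bV$ is Colmez's functor. Both results also hold modulo powers of $p$. When $\pi_1$ and $\pi_2$ are irreducible and infinite-dimensional, we find all irreducible subrepresentations of $\pi_1\otimes\pi_2$: only twists of the Steinberg representation occur.
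\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be a prime, and let $G=\GL_2(\Qp)$. For irreducible smooth complex representations $\pi_1,\pi_2,\pi_3$ of $G$, Prasad \cite{Pra90} proves that
\[
\dim\Hom_G(\pi_1\otimes\pi_2,\pi_3)\le1.
\]
When $\pi_3$ is a principal series, this is the space in which the local Rankin--Selberg integrals lie. In \cite{Pra18} he poses the problem of computing the higher extension groups in branching problems of this kind. The complex trilinear case is worked out by Cai--Fan \cite{CF}.

In characteristic $p$, the known results on tensor products are vanishing theorems in degree zero. Fan \cite{Fan} shows that a tensor product of infinite-dimensional irreducible admissible representations of $G$ carries no nonzero invariant linear form. If one factor is supersingular, it carries none even for the Borel subgroup. Liu--Wang--Yang \cite[Theorem~1.1]{LWY} extend the first statement to $\GL_2$ over any $p$-adic field. Higher extension groups have been studied for restrictions to tori, by Morra \cite{Morra} and Chen--Wang \cite{CW}. To our knowledge they have not been computed for a tensor product with a supersingular factor. We compute them when $\pi_3$ is a principal series, that is, in the Rankin--Selberg case.

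Let $\cO$ be the ring of integers of a finite extension of $\Qp$, with uniformizer $\varpi$ and residue field $k$. Fix $n\ge1$, put $A=\cO/\varpi^n$, and write $M^\vee=\Hom_A(M,A)$. Let $\cG$ be the absolute Galois group of $\Qp$. We identify smooth $A^\times$-valued characters of $\Qp^\times$ and of $\cG$, matching $p$ with a geometric Frobenius, so that $\varepsilon(x)=x|x|$ is the cyclotomic character. Let $B\subset G$ be the upper triangular subgroup. We denote by $\bV$ Colmez's exact covariant functor \cite{Col2} from smooth $A$-representations of $G$ of finite length with a central character to finite $A$-representations of $\cG$. It is normalized by $\bV(\Ind_B^G(\chi_1\otimes\chi_2))=\chi_2\varepsilon$. Finally, $\Ext_{G,\zeta}$ is computed among smooth $A$-representations with central character $\zeta$.

\begin{theorem}\label{thm:main}
Let $\pi_1,\pi_2$ be smooth $A$-representations of $G$ of finite length, with central characters $\zeta_1,\zeta_2$. Suppose that $\pi_1$ is free over $A$ and that all its irreducible subquotients are supersingular. Let $\chi_1,\chi_2:\Qp^\times\to A^\times$ be smooth characters with $\chi_1\chi_2=\zeta:=\zeta_1\zeta_2$. Then for every $j\ge0$ there is an isomorphism, functorial in $\pi_1$ and $\pi_2$,
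\[
\Ext^j_{G,\zeta}\bigl(\pi_1\otimes_A\pi_2,\Ind_B^G(\chi_1\otimes\chi_2)\bigr)\cong
H^{3-j}\bigl(\cG,\bV(\pi_1)\otimes_A\bV(\pi_2)\otimes\chi_1^{-1}\bigr)^\vee .
\]
\end{theorem}

For example, let $A=k$, and let $\pi_1,\pi_2$ be absolutely irreducible supersingular representations that are not twists of each other. Then the extension groups vanish for $j\ne2$, and $\Ext^2$ has dimension four. Since $n$ is arbitrary, the theorem also applies to all reductions of a lattice in the Banach representation attached to a residually absolutely irreducible two-dimensional representation of $\cG$. Without any supersingularity assumption, we obtain an Euler--Poincar\'e formula.

\begin{corollary}\label{cor:EP}
Suppose that $p>2$ and $A=k$. Let $\pi_1,\pi_2$ be any smooth representations of finite length with central characters, and let $\chi_1\chi_2=\zeta$ as above. Then the extension groups in Theorem~\ref{thm:main} are finite-dimensional and vanish for $j>3$, and
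\[
\sum_j(-1)^j\dim\Ext^j_{G,\zeta}\bigl(\pi_1\otimes\pi_2,\Ind_B^G(\chi_1\otimes\chi_2)\bigr)=\dim\bV(\pi_1)\cdot\dim\bV(\pi_2).
\]
\end{corollary}

\medskip
\noindent
\textbf{The Jacquet module.}
Let $N$ be the unipotent radical of $B$, let $T=\{\diag(a,1)\}\cong\Qp^\times$, and let $P=N\rtimes T$. To a finite $A$-representation $V$ of $\cG$, of any rank, Colmez attaches a smooth representation $\Omega(V)$ of $P$; see \S\ref{subsec:mirabolic}. Theorem~\ref{thm:main} is deduced from the following calculation of the homology of $N$.

\begin{theorem}\label{thm:jacquet}
For $\pi_1,\pi_2$ as in Theorem~\ref{thm:main}, there are functorial isomorphisms of $T$-representations
\[
H_j(N,\pi_1\otimes_A\pi_2)\cong
\begin{cases}
\Omega\bigl(\bV(\pi_1)\otimes_A\bV(\pi_2)\bigr),&j=1,\\
0,&\text{otherwise}.
\end{cases}
\]
\end{theorem}

The vanishing in degree zero reflects the fact that a tensor product has no coinvariants under a pro-$p$ group if one factor has none \cite[Lemma~3.1]{Fan}, \cite[Lemma~3.2]{LWY}. We go one degree higher by writing $\pi_1$ as the quotient of a $(\varphi,\Gamma)$-module by a lattice. The connecting homomorphism turns the tensor product of representations into the tensor product of $(\varphi,\Gamma)$-modules, and the homology of $T$ then gives Herr's complex. When $\pi_2$ is the Steinberg representation, this reduces to the known relation between the restriction of $\pi_1$ to $T$ and the cohomology of $\bV(\pi_1)$, which comes from the work of Fontaine and Colmez.

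\medskip
\noindent
\textbf{Subrepresentations.}
Infinite-dimensional irreducible mod $p$ representations have no contragredient, so maps into a tensor product form a separate problem. We solve it when one factor is supersingular. Write $\St$ for the Steinberg representation, and abbreviate $\pi\otimes(\eta\circ\det)$ to $\pi\otimes\eta$.

\begin{theorem}\label{thm:socle}
Let $\pi_1,\pi_2,\pi_3$ be absolutely irreducible admissible $k$-representations of $G$. Suppose that $\pi_1$ is supersingular, with central character $\zeta_1$, and that $\pi_2$ is infinite-dimensional. Then
\[
\dim\Hom_G(\pi_3,\pi_1\otimes\pi_2)=
\begin{cases}
1,&\text{if }\pi_3\cong\St\otimes\eta\text{ and }\pi_2\cong\pi_1\otimes\eta\zeta_1^{-1}\text{ for some }\eta,\\
0,&\text{otherwise}.
\end{cases}
\]
\end{theorem}

For non-supersingular $\pi_3$ this follows from Theorem~\ref{thm:jacquet}. For supersingular $\pi_3$ we use a support argument on the Bruhat--Tits tree. The same argument shows that a map between supersingular representations which commutes with a cocompact lattice commutes with $\SL_2(\Qp)$ (Corollary~\ref{cor:lattice}).

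We do not compute $\Ext^j(\pi_1\otimes\pi_2,\pi_3)$ for supersingular $\pi_3$, and our method is specific to the field $\Qp$.

\bigskip

Section~\ref{sec:jacquet} contains the proof of Theorem~\ref{thm:jacquet}. We deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:EP} in \S\ref{sec:trilinear}, and we treat subrepresentations in \S\ref{sec:sub}.

\section{The Jacquet module of a tensor product}\label{sec:jacquet}

Put $t=\diag(p,1)$ and $\sigma_a=\diag(a,1)$ for $a\in\Zp^\times$, and let $\Gamma=\{\sigma_a\}$. We identify $N$ with $\Qp$. For $m\ge0$, let $N_m=p^{-m}\Zp$, with topological generator $u_m=p^{-m}$. Define
\[
\Lambda_m=A[\![N_m]\!],\qquad\Lambda_\infty=\bigcup_m\Lambda_m .
\]
Then $\Lambda_0=A[\![X]\!]$ with $X=u_0-1$. Let $I$ be the augmentation ideal of $\Lambda_\infty$.

\subsection{Homology of the unipotent radical}
Every smooth $A$-representation of $N$ is a $\Lambda_\infty$-module. For a $\Lambda_\infty$-module $Y$, set
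\[
H_j(N_m,Y)=\Tor_j^{\Lambda_m}(A,Y),\qquad H_j(N,Y)=\varinjlim_mH_j(N_m,Y)=\Tor_j^{\Lambda_\infty}(A,Y).
\]
The groups $H_0(N_m,Y)$ and $H_1(N_m,Y)$ are the cokernel and the kernel of $u_m-1$, and the higher groups vanish. A compatible action of $T$ on $Y$ induces an action on $H_j(N,Y)$.

Let $Y$ be a smooth representation of $P$. Let $U$ be the composite
\[
H_j(N_0,Y)\xrightarrow{\ t\ }H_j(tN_0t^{-1},Y)\longrightarrow H_j(N_0,Y).
\]
Identifying $H_j(N_m,Y)$ with $H_j(N_0,Y)$ by $t^m$, we get
\begin{equation}\label{eq:localize}
H_j(N,Y)=H_j(N_0,Y)[U^{-1}],
\end{equation}
with $t$ acting as $U$. The class of $(u_0-1)\otimes y$, for $y\in Y^{N_0}$, gives an isomorphism
\begin{equation}\label{eq:H1}
H_1(N_0,Y)\cong Y^{N_0}\otimes\varepsilon
\end{equation}
of $\Gamma$-representations, under which $Uy=\sum_{i=0}^{p-1}u_0^ity$.

\subsection{Representations of the mirabolic subgroup}\label{subsec:mirabolic}
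Let $V$ be a finite $A$-representation of $\cG$. Let $D=D(V)$ be its \'etale $(\varphi,\Gamma)$-module over $A(\!(X)\!)$. The functor $D$ is compatible with tensor products \cite{Fon}. The set
\[
D^{++}=\{x\in D:\varphi^m(x)\to0\}
\]
is an open, finitely generated $\Lambda_0$-submodule, stable under $\varphi$ and $\Gamma$ \cite[\S II.2]{Col1}. Define
\[
\tD=\varinjlim_\varphi D,\qquad\tD^{++}=\varinjlim_\varphi D^{++},\qquad\Omega(V)=\tD/\tD^{++}.
\]
These are modules over $\Lambda_\infty=\varinjlim_\varphi\Lambda_0$, with a compatible action of $T$ in which $t$ acts by $\varphi$. Each $u_m-1$ is invertible on $\tD$, and $\Omega(V)$ is a smooth representation of $P$. For a character $\chi$, we have $\Omega(V\otimes\chi)=\Omega(V)\otimes\chi$.

\begin{proposition}[Colmez]\label{prop:colmez}
Let $\pi$ be a smooth $A$-representation of $G$ of finite length with a central character. There is a functorial $P$-equivariant map
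\[
\beta_\pi:\Omega(\bV(\pi))\longrightarrow\pi
\]
whose kernel and cokernel are finite, with trivial action of $N$. It is an isomorphism if all irreducible subquotients of $\pi$ are supersingular.
\end{proposition}
\begin{proof}
Let $\check D$ be the Tate dual of $D=D(\bV(\pi))$; this is the module attached to $\pi$ in \cite[\S IV.2]{Col2}. In \cite[\S IV.3]{Col2}, Colmez constructs a $P$-equivariant map
\[
\pi^\vee\longrightarrow\varprojlim_\psi\check D^\sharp .
\]
Its kernel is the finite module $(\pi^\vee)^N$, and its image contains $\varprojlim_\psi\check D^\natural$. Under the residue pairing, $\psi$ is adjoint to $\varphi$, and $\check D^\sharp$ is the annihilator of $D^{++}$. The quotient $\check D^\sharp/\check D^\natural$ is finite and killed by $X$, and it vanishes unless $\cG$ acts through an abelian quotient on some nonzero subrepresentation of $\bV(\pi)$; see \cite[\S\S II.2, II.5]{Col1}. Dualizing gives $\beta_\pi$ and the first assertion.

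In the supersingular case $\pi_N=0$. Moreover, after extension of scalars all constituents of $\bV(\pi)$ are irreducible of dimension two. Hence $\beta_\pi$ is bijective.
\end{proof}

\begin{lemma}\label{lem:lattice}
\hfill\begin{enumerate}
\item The operator $\varphi-1$ is bijective on $\tD^{++}$.
\item We have $I\tD^{++}=\tD^{++}$.
\item Let $D_i=D(V_i)$ and $D=D(V_1\otimes_AV_2)$. Then $\tD=\tD_1\otimes_{\Lambda_\infty}\tD_2$, and $\tD^{++}$ is the image of $\tD_1^{++}\otimes_{\Lambda_\infty}\tD_2^{++}$.
\end{enumerate}
\end{lemma}
\begin{proof}
On $D^{++}$, the inverse of $1-\varphi$ is $\sum_{m\ge0}\varphi^m$. This proves (1). If $x\in D^{++}$, then $\varphi^m(x)$ lies in the open submodule $XD^{++}$ for large $m$. Thus $x\in(u_m-1)\tD^{++}$, and (2) follows by applying powers of $\varphi^{-1}$.

The first assertion of (3) follows from $D=D_1\otimes_{\Lambda_0}D_2$. Let $L\subset D$ be the image of $D_1^{++}\otimes_{\Lambda_0}D_2^{++}$. It is stable under $\varphi$ and contained in $D^{++}$. It spans $D$ over $A(\!(X)\!)$, so it is open. As $D^{++}$ is finitely generated, $\varphi^m(D^{++})\subset L$ for large $m$. Hence $L$ and $D^{++}$ have the same direct limit.
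\end{proof}

\subsection{Tensor products}
Let $M$ be a $\Lambda_\infty$-module, and let $Y$ be a smooth representation of $N$. Each vector of $Y$ is killed by a power of $u_m-1$. The diagonal action of $N$ therefore makes $M\otimes_AY$ a $\Lambda_\infty$-module, and
\begin{equation}\label{eq:coinv}
H_0(N,M\otimes_AY)=M^\iota\otimes_{\Lambda_\infty}Y.
\end{equation}
Here $M^\iota$ is $M$ with the action of $N$ composed with inversion.

\begin{proposition}\label{prop:tensor}
Let $V_1$ be a finite $A$-representation of $\cG$ such that $\Omega(V_1)$ is flat over $A$. For every smooth representation $Y$ of $P$, we have $H_0(N,\Omega(V_1)\otimes_AY)=0$, and there is a functorial $T$-equivariant isomorphism
\[
H_1(N,\Omega(V_1)\otimes_AY)\cong\tD_1^{++}\otimes_{\Lambda_\infty}Y .
\]
The right-hand side is zero if $N$ acts trivially on $Y$. It is $\Omega(V_1\otimes_AV_2)$ if $Y=\Omega(V_2)$.
\end{proposition}
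\begin{proof}
By flatness, the sequence
\[
0\to\tD_1^{++}\otimes_AY\to\tD_1\otimes_AY\to\Omega(V_1)\otimes_AY\to0
\]
is exact. On the middle term, $u_m-1$ acts as
\[
(u_m-1)\otimes u_m+1\otimes(u_m-1).
\]
The first summand is bijective. The second commutes with it and is locally nilpotent. Hence $u_m-1$ is bijective, and the middle term has no $N$-homology. The long exact sequence and \eqref{eq:coinv} give the vanishing of $H_0$ and an isomorphism
\[
H_1(N,\Omega(V_1)\otimes_AY)\cong(\tD_1^{++})^\iota\otimes_{\Lambda_\infty}Y.
\]
The operator $\sigma_{-1}$ commutes with $T$ and identifies $(\tD_1^{++})^\iota$ with $\tD_1^{++}$. This proves the formula.

If $IY=0$, the tensor product vanishes by Lemma~\ref{lem:lattice}(2). Now let $Y=\tD_2/\tD_2^{++}$. Since $\tD_1=\tD_1^{++}[1/X]$ and $X$ is invertible on $\tD_2$, we have
\[
\tD_1^{++}\otimes_{\Lambda_\infty}\tD_2=\tD_1\otimes_{\Lambda_\infty}\tD_2 .
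\]
By right exactness, $\tD_1^{++}\otimes_{\Lambda_\infty}Y$ is the quotient of this module by the image of $\tD_1^{++}\otimes_{\Lambda_\infty}\tD_2^{++}$. Lemma~\ref{lem:lattice}(3) identifies the quotient with $\Omega(V_1\otimes_AV_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jacquet}]
By Proposition~\ref{prop:colmez}, $\pi_1\cong\Omega(\bV(\pi_1))$ as a representation of $P$, and this module is flat over $A$. The group $N$ acts trivially on the kernel and the cokernel of $\beta_{\pi_2}$. By Proposition~\ref{prop:tensor}, their tensor products with $\pi_1$ have no $N$-homology. Therefore $1\otimes\beta_{\pi_2}$ induces isomorphisms
\[
H_j\bigl(N,\pi_1\otimes_A\Omega(\bV(\pi_2))\bigr)\cong H_j(N,\pi_1\otimes_A\pi_2).
\]
The left-hand side is computed by the same proposition.
\end{proof}

\section{Application to trilinear forms}\label{sec:trilinear}

Extension groups for $P$, $T$ and their subgroups are taken among smooth $A$-representations. Over a field, the next lemma is a consequence of Heyer's construction of the derived Jacquet functor \cite{Heyer}. We give a direct proof over $A$.

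\begin{lemma}\label{lem:spectral}
For every smooth representation $Y$ of $P$, there is a functorial spectral sequence
\[
E_2^{a,b}=\Ext^a_T(H_b(N,Y),A)\Longrightarrow\Ext_P^{a+b}(Y,A).
\]
\end{lemma}
\begin{proof}
Let $W$ be an injective smooth representation of $T$, inflated to $P$. We claim that, naturally in $Y$ and $W$,
\begin{equation}\label{eq:injective}
\Ext^b_P(Y,W)\cong\Hom_T(H_b(N,Y),W).
\end{equation}
The lemma follows by applying this to an injective resolution of the trivial $T$-representation $A$.

Put $P_0=N_0\rtimes\Gamma$ and $H=H_b(N_0,Y)$. Restriction to $N_0$ and the cap product define a map
\begin{equation}\label{eq:compact}
\Ext^b_{P_0}(Y,W)\longrightarrow\Hom_\Gamma(H,W).
\end{equation}
We first check that it is bijective. Since $\Gamma$ is open in $T$, the representation $W$ is injective over $\Gamma$. So we may replace $W$ by $C^\infty(\Gamma,E)=\Ind_{N_0}^{P_0}E$, with $E$ an injective $A$-module. By Shapiro's lemma, \eqref{eq:compact} becomes the map $\Ext^b_{N_0}(Y,E)\to\Hom_A(H,E)$. This is bijective, as one sees from the injective resolution
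\[
0\to E\to C^\infty(N_0,E)\xrightarrow{u_0-1}C^\infty(N_0,E)\to0.
\]

The group $P$ acts transitively on the vertices and on the edges of the Bruhat--Tits tree, with stabilizer $P_0$ in both cases. Tensoring the chain complex of the tree with $Y$ gives an exact sequence
\[
0\to\ind_{P_0}^PY\to\ind_{P_0}^PY\to Y\to0,
\]
whose first map is $[g,y]\mapsto[g,y]-[gt^{-1},ty]$. In view of \eqref{eq:compact}, the associated long exact sequence reads
\[
\cdots\to\Ext^b_P(Y,W)\to\Hom_\Gamma(H,W)\xrightarrow{1-\theta}\Hom_\Gamma(H,W)\to\cdots,
\]
where $\theta(f)=t^{-1}\circ f\circ U$. On the other hand, \eqref{eq:localize} gives an exact sequence
\[
0\to\ind_\Gamma^TH\to\ind_\Gamma^TH\to H_b(N,Y)\to0,
\]
whose first map is $[g,h]\mapsto[g,h]-[gt^{-1},Uh]$. Applying the exact functor $\Hom_T(-,W)$, we find that $1-\theta$ is surjective with kernel $\Hom_T(H_b(N,Y),W)$. This holds for every $b$ and proves \eqref{eq:injective}.
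\end{proof}

Let $\Delta$ be the torsion subgroup of $\Gamma$. Fix $\gamma$ with $\Gamma=\Delta\times\gamma^{\Zp}$, and regard
\[
T'=t^\ZZ\times\gamma^\ZZ\times\Delta\subset T
\]
as a discrete group.

\begin{lemma}\label{lem:herr}
\hfill\begin{enumerate}
\item For a smooth representation $J$ of $T$, we have $\Ext^a_T(J,A)\cong H_a(T',J)^\vee$.
\item For a finite $A$-representation $V$ of $\cG$, we have
\[
H_a(T',\Omega(V))\cong H^{2-a}(\cG,V),\qquad\Omega(V)^T\cong V^{\cG}.
\]
\end{enumerate}
These isomorphisms are functorial.
\end{lemma}
\begin{proof}
(1) Let $C$ be the space of functions $T\to A$ that are invariant under some open subgroup. Then $\Hom_T(J,C)=J^\vee$, so $C$ is injective because $A$ is self-injective. Taking the cohomology of $t^\ZZ$, $\gamma^\ZZ$ and $\Delta$ in turn, we see that $H^*(T',C)$ is $A$, placed in degree zero. Choose a resolution $F_\bullet$ of $A$ by finite free $A[T']$-modules. Since $T$ is abelian, $\Hom_{T'}(F_\bullet,C)$ is an injective resolution of $A$ as a $T$-representation. Hence
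\[
\Ext^a_T(J,A)=H^a(T',J^\vee)=H_a(T',J)^\vee.
\]

(2) By Lemma~\ref{lem:lattice}(1), the module $\tD^{++}$ has no $T'$-homology. Thus $H_a(T',\Omega(V))=H_a(T',\tD)$.

The ring $A(\!(X)\!)$ contains an element of trace $1$ for $\Delta$. For odd $p$, take $|\Delta|^{-1}$. For $p=2$, take $X/(X+\sigma_{-1}X)$, whose denominator $X^2/(1+X)$ is a unit. So $D$ and $\tD$ are cohomologically trivial for $\Delta$, and the norm identifies $\tD_\Delta$ with $\tD^\Delta$. It follows that $H_a(T',\tD)$ is the cohomology in degree $2-a$ of the Koszul complex of $\varphi-1$ and $\gamma-1$ on $\tD^\Delta$.

This complex is the direct limit along $\varphi$ of the Koszul complex on $D^\Delta$, and $\varphi$ acts as the identity on the cohomology of the latter. The two complexes are therefore quasi-isomorphic. By Herr's theorem \cite{Herr} (see also \cite[\S2]{Liu}), the complex on $D^\Delta$ computes $H^*(\cG,V)$.

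Finally, Lemma~\ref{lem:lattice}(1) gives $\Omega(V)^{t=1}=\tD^{\varphi=1}=D^{\varphi=1}$. Taking $\Gamma$-invariants yields $V^\cG$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The functor $\Ind_B^G$ is exact and is right adjoint to restriction, so it preserves injectives. Also $B$ is the direct product of $P$ and the center. Consequently, for any smooth $\pi$ with central character $\zeta$,
\begin{equation}\label{eq:frobenius}
\Ext^j_{G,\zeta}\bigl(\pi,\Ind_B^G(\chi_1\otimes\chi_2)\bigr)\cong\Ext^j_P(\pi\otimes\chi_1^{-1},A).
\end{equation}
Take $\pi=\pi_1\otimes_A\pi_2$, and put $V=\bV(\pi_1)\otimes_A\bV(\pi_2)\otimes\chi_1^{-1}$. By Theorem~\ref{thm:jacquet}, the $N$-homology of $\pi\otimes\chi_1^{-1}$ is $\Omega(V)$, placed in degree one. Lemmas~\ref{lem:spectral} and~\ref{lem:herr} now give
\[
\Ext^j_P(\pi\otimes\chi_1^{-1},A)\cong\Ext_T^{j-1}(\Omega(V),A)\cong H^{3-j}(\cG,V)^\vee.\qedhere
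\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:EP}]
After twisting $\pi_2$, we may assume that $\chi_1=1$. By \eqref{eq:frobenius}, we must study $\Ext^j_P(Y,k)$ for $Y=\pi_1\otimes\pi_2$. Since $p\nmid|\Delta|$, Lemmas~\ref{lem:spectral} and~\ref{lem:herr}(1) show that these groups vanish for $j>3$ and every $Y$.

Put $V_i=\bV(\pi_i)$. By Proposition~\ref{prop:colmez} and d\'evissage, it suffices to consider three kinds of $Y$. Below, $J$ denotes a finite-dimensional representation of $P$ on which $N$ acts trivially.

If $Y=\Omega(V_1)\otimes\Omega(V_2)$, then Proposition~\ref{prop:tensor} and the two lemmas give $\Ext^j_P(Y,k)=H^{3-j}(\cG,V_1\otimes V_2)^\vee$. By Tate's Euler characteristic formula, the alternating sum of the dimensions is $\dim V_1\cdot\dim V_2$.

If $Y=\Omega(V_i)\otimes J$, all the groups vanish by Proposition~\ref{prop:tensor}.

If $Y=J$, then $U=0$ on $H_1(N_0,J)$, so $H_1(N,J)=0$. Hence $\Ext^j_P(J,k)=H_j(T',J)^\vee$. These spaces are finite-dimensional, and their Euler characteristic is zero.
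\end{proof}

\section{Application to subrepresentations}\label{sec:sub}

In this section $A=k$ and $G'=\SL_2(\Qp)$. The spaces of homomorphisms that we consider commute with extension of scalars, so we enlarge $k$ whenever necessary. By Barthel--Livn\'e \cite{BL} and Breuil \cite{Breuil}, an absolutely irreducible admissible representation of $G$ is a character, a twist of $\St$, a principal series $\Ind_B^G(\chi_1\otimes\chi_2)$ with $\chi_1\ne\chi_2$, or supersingular. The supersingular ones are the twists of
\[
(\ind_{KZ}^G\sigma)/\Phi,\qquad\sigma=\Sym^rk^2,\quad0\le r\le p-1.
\]
Here $K=\GL_2(\Zp)$, the group $Z$ is the center, and $\Phi$ is the Hecke operator of \cite{BL}.

\subsection{Supersingular representations on the tree}
We recall how such a representation $\pi$ arises from a coefficient system. Write $\ind_{KZ}^G\sigma=\bigoplus_x\sigma_x$, where $x$ runs over the vertices of the tree. Each of the $p+1$ edges $e$ at $x$ determines a highest weight line $\ell_{x,e}\subset\sigma_x$. These lines are spanned by the $r$-th powers of the $p+1$ linear forms over $\mathbb F_p$, taken up to scalars. The operator $\Phi$ maps $\sigma_y$ into $\bigoplus_{e=\{x,y\}}\ell_{x,e}$. In suitable bases, it sends a binary form of degree $r$ to its values at the $p+1$ points of $\mathbb P^1(\mathbb F_p)$.

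The group $G'$ preserves the two classes in the bipartition of the vertices, and $\Phi$ exchanges them. Choose one class. For an edge $e=\{x,y\}$ with $x$ in this class, put
\[
\cV_x=\sigma_x,\qquad\cV_e=\ell_{x,e},\qquad\cV_y=\Bigl(\bigoplus_{e'\ni y}\cV_{e'}\Bigr)\Big/\Phi(\sigma_y).
\]
Let $H_0(\cV)$ be the sum of all the vertex spaces, modulo the identification of the two images of each $\cV_e$. Then $\pi|_{G'}$ is the direct sum of the two representations $H_0(\cV)$ obtained from the two classes.

The dimensions $d_x=\dim\cV_x$ are $r+1$ and $p-r$, and they have the following property.
\begin{itemize}
\item[$(*)$] We have $1\le d_x\le p$, and $d_x+d_y=p+1$ for adjacent vertices. Any $d_x$ of the lines $\cV_e$ with $e\ni x$ form a basis of $\cV_x$.
\end{itemize}
At a vertex of the chosen class, this is Vandermonde's determinant. At the other vertices, it holds because a nonzero form of degree $r$ has at most $r$ zeros. In particular, the maps $\cV_e\to\cV_x$ are injective. Since the graph is a tree, so are the maps $\cV_x\to H_0(\cV)$.

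\begin{proposition}\label{prop:tree}
Let $\pi,\pi'$ be absolutely irreducible supersingular representations of $G$, and let $S$ be a smooth representation of $G$. Every $G'$-equivariant map $\pi\to\pi'\otimes S$ takes values in $\pi'\otimes S^{G'}$.
\end{proposition}
\begin{proof}
It is enough to consider a nonzero $G'$-equivariant map
\[
f:H_0(\cV)\longrightarrow H_0(\cV')\otimes S,
\]
where $\cV$ and $\cV'$ are systems as above. Fix an edge $e=\{o,o'\}$, and let $K_x$ be the stabilizer in $G'$ of a vertex $x$. Let $a$ span $\cV_e$, and put $v=f(a)$. The vector $a$ generates $H_0(\cV)$, so $v\ne0$.

We first show that $v\in\cV'_e\otimes S$. Let $x,y$ be adjacent vertices and let $m\ge0$. Delete from the tree the vertices that lie on the side of $y$ at distance greater than $m$ from $x$. Let $F^m_{x,y}$ be the span of the spaces $\cV'_z\otimes S$ for the remaining vertices $z$. Define $m(x,y)$ to be the least $m$ with $v\in F^m_{x,y}$.

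Let $g\in K_o$ with $ge\ne e$, and put $z=g^{-1}o'$. Comparing the deleted vertices gives
\[
F^m_{o',o}\subset F^{\max(m-1,0)}_{o,z}.
\]
Hence $gv\in F^{m}_{o,o'}$ for $m=\max(m(o',o)-1,0)$. By $(*)$, the vector $v$ is a linear combination of such translates $gv$. Therefore
\[
m(o,o')\le\max(m(o',o)-1,0).
\]
The same inequality holds with $o$ and $o'$ exchanged, so $m(o,o')=m(o',o)=0$. The spaces $F^0_{o,o'}$ and $F^0_{o',o}$ come from the two half-trees cut out by $e$, and they meet in $\cV'_e\otimes S$. Thus $v=a'\otimes s$, where $a'$ spans $\cV'_e$ and $s\ne0$.

Let $x\in\{o,o'\}$. Choose $g_0,\ldots,g_p\in K_x$ carrying $e$ to the $p+1$ edges at $x$. The vectors $g_ia'\otimes g_is$ span $f(\cV_x)$, and any $d'_x=\dim\cV'_x$ of them are independent by $(*)$. So $d'_x\le\dim f(\cV_x)\le d_x$. Summing over $x=o,o'$ gives $p+1$ at both ends. Hence $\dim f(\cV_x)=d'_x$.

Take an index $j\ge d'_x$; one exists since $d'_x\le p$. We can write
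\[
g_ja'=\sum_{i<d'_x}c_i\,g_ia',\qquad g_ja'\otimes g_js=\sum_{i<d'_x}b_i\,g_ia'\otimes g_is .
\]
By $(*)$, every $c_i$ is nonzero. Comparing the two equations gives $c_ig_js=b_ig_is$ for all $i<d'_x$. It follows that $g_0s,\ldots,g_ps$ are proportional. As the $g_i$ were arbitrary, the line $ks$ is stable under $K_x$.

The groups $K_o$ and $K_{o'}$ generate the perfect group $G'$. Hence $s\in S^{G'}$, and the image of $f$ lies in $H_0(\cV')\otimes s$.
\end{proof}

The following consequence is a mod $p$ counterpart of the rigidity of intertwining operators proved by Cowling--Steger \cite{CS} for unitary representations of real groups. For the Borel subgroup, compare \cite[Theorem~1.1]{Pas}.

\begin{corollary}\label{cor:lattice}
Let $\Sigma\supset Z$ be a closed subgroup of $G$ with $\Sigma\backslash G$ compact. Every $\Sigma$-equivariant linear map between absolutely irreducible supersingular representations is $\SL_2(\Qp)$-equivariant.
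\end{corollary}
\begin{proof}
Given such a map $f:\pi\to\pi'$, send $v\in\pi$ to the function $g\mapsto g^{-1}f(gv)$. This defines a $G$-equivariant map $\pi\to\pi'\otimes C^\infty(\Sigma\backslash G,k)$. By Proposition~\ref{prop:tree}, each of these functions is right invariant under $G'$. So $g^{-1}f(gv)=f(v)$ for $g\in G'$.
\end{proof}

\subsection{Irreducible subrepresentations}

\begin{proof}[Proof of Theorem~\ref{thm:socle}]
Put $Y=\pi_1\otimes\pi_2$ and $V_i=\bV(\pi_i)$, and let $\zeta_2$ be the central character of $\pi_2$. We may assume that $\pi_3$ has central character $\zeta_1\zeta_2$. Otherwise there are no nonzero maps, and the first alternative of the theorem does not occur.

Since $\pi_2$ is irreducible and infinite-dimensional, $\pi_2^{G'}=0$. Proposition~\ref{prop:tree} therefore settles the case where $\pi_3$ is supersingular. Next, let $y\in Y^{G'}$. The smallest subspace $W\subset\pi_2$ with $y\in\pi_1\otimes W$ is finite-dimensional and stable under $G'$. Finite-dimensional smooth representations of $G'$ are trivial, so $W=0$. Thus $Y^{G'}=0$, which settles the case where $\pi_3$ is a character.

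Now let $\chi_1\chi_2=\zeta_1\zeta_2$, and let $\kappa\subset\Ind_B^G(\chi_1\otimes\chi_2)$ be the subspace of functions vanishing on $B$. As a representation of $P$, it is $C_c^\infty(\Qp,k)\otimes\chi_2$. Evaluation at the characteristic function of $\Zp$ gives
\[
\Hom_P(\kappa,Y)=\{y\in Y^{N_0}:Uy=\chi_2(p)y,\ \sigma_ay=\chi_2(a)y\text{ for all }a\in\Zp^\times\}.
\]
Inverting $U$ does not change its eigenspaces for nonzero eigenvalues. By \eqref{eq:localize} and \eqref{eq:H1}, this space is therefore $\Hom_T(\chi_2\varepsilon,H_1(N,Y))$. Theorem~\ref{thm:jacquet} and Lemma~\ref{lem:herr}(2) yield
\begin{equation}\label{eq:kappa}
\Hom_P(\kappa,Y)\cong\Hom_\cG(\chi_2\varepsilon,V_1\otimes V_2).
\end{equation}

We use the following facts from \cite{Col2}. On absolutely irreducible supersingular representations, $\bV$ is injective on isomorphism classes and commutes with twists. Its values are absolutely irreducible of dimension two, with determinant $\varepsilon$ times the central character. On the other infinite-dimensional absolutely irreducible representations, its values are characters.

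In particular $V_1^\vee\cong V_1\otimes(\zeta_1\varepsilon)^{-1}$, so the right-hand side of \eqref{eq:kappa} is
\[
\Hom_\cG(V_1\otimes\chi_2\zeta_1^{-1},V_2).
\]
This space is one-dimensional if $\pi_2\cong\pi_1\otimes\chi_2\zeta_1^{-1}$, and is zero otherwise. In the first case, comparing central characters gives $\chi_2^2=\zeta_1\zeta_2$, that is, $\chi_1=\chi_2$.

If $\pi_3=\Ind_B^G(\chi_1\otimes\chi_2)$ with $\chi_1\ne\chi_2$, then $\kappa$ generates $\pi_3$. Hence $\Hom_G(\pi_3,Y)$ embeds in $\Hom_P(\kappa,Y)=0$.

It remains to treat $\pi_3=\St\otimes\eta$. Take $\chi_1=\chi_2=\eta$, so that $\pi_3|_B\cong\kappa$. Pa\v{s}k\=unas \cite[Theorem~1.1]{Pas} proves that $\Hom_B(\St,Y')\cong\Hom_G(\Ind_B^G1,Y')$ for every smooth representation $Y'$ of $G$. Since $Y^{G'}=0$, we obtain
\[
\Hom_G(\St\otimes\eta,Y)=\Hom_G(\Ind_B^G(\eta\otimes\eta),Y)\cong\Hom_P(\kappa,Y).
\]
The last space was computed above, and this completes the proof.
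\end{proof}

\begin{thebibliography}{99}
\bibitem{BL} L.~Barthel and R.~Livn\'e, \emph{Irreducible modular representations of $\GL_2$ of a local field}, Duke Math. J. \textbf{75} (1994), 261--292.
\bibitem{Breuil} C.~Breuil, \emph{Sur quelques repr\'esentations modulaires et $p$-adiques de $\GL_2(\Qp)$. I}, Compositio Math. \textbf{138} (2003), 165--188.
\bibitem{CF} L.~Cai and Y.~Fan, \emph{Higher Ext-groups in the triple product case}, preprint.
\bibitem{CW} Y.~Chen and H.~Wang, \emph{Homological branching laws for $p$-adic and mod $p$ representations of $\GL_2$ over a $p$-adic field}, arXiv:2610.29629.
\bibitem{Col1} P.~Colmez, \emph{$(\varphi,\Gamma)$-modules et repr\'esentations du mirabolique de $\GL_2(\Qp)$}, Ast\'erisque \textbf{330} (2010), 61--153.
\bibitem{Col2} P.~Colmez, \emph{Repr\'esentations de $\GL_2(\Qp)$ et $(\varphi,\Gamma)$-modules}, Ast\'erisque \textbf{330} (2010), 281--509.
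\bibitem{CS} M.~Cowling and T.~Steger, \emph{The irreducibility of restrictions of unitary representations to lattices}, J. Reine Angew. Math. \textbf{420} (1991), 85--98.
\bibitem{Fan} Y.~Fan, \emph{On multilinear forms for mod $p$ representations of $\GL_2(\Qp)$}, arXiv:2601.12021.
\bibitem{Fon} J.-M.~Fontaine, \emph{Repr\'esentations $p$-adiques des corps locaux. I}, The Grothendieck Festschrift, Vol.~II, Birkh\"auser, 1990, 249--309.
\bibitem{Herr} L.~Herr, \emph{Sur la cohomologie galoisienne des corps $p$-adiques}, Bull. Soc. Math. France \textbf{126} (1998), 563--600.
\bibitem{Heyer} C.~Heyer, \emph{The left adjoint of derived parabolic induction}, Math. Z. \textbf{305} (2023).
\bibitem{LWY} H.~Liu, H.~Wang and Y.~Yang, \emph{On multilinear forms for mod $p$ representations of $\GL_2$ over a $p$-adic field}, arXiv:2610.26541.
\bibitem{Liu} R.~Liu, \emph{Cohomology and duality for $(\varphi,\Gamma)$-modules over the Robba ring}, Int. Math. Res. Not. IMRN (2008), no.~3.
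\bibitem{Morra} S.~Morra, \emph{Multiplicity theorems modulo $p$ for $\GL_2(\Qp)$}, Math. Z. \textbf{276} (2014), 421--456.
\bibitem{Pas} V.~Pa\v{s}k\=unas, \emph{On the restriction of representations of $\GL_2(F)$ to a Borel subgroup}, Compos. Math. \textbf{143} (2007), 1533--1544.
\bibitem{Pra90} D.~Prasad, \emph{Trilinear forms for representations of $\GL(2)$ and local $\epsilon$-factors}, Compositio Math. \textbf{75} (1990), 1--46.
\bibitem{Pra18} D.~Prasad, \emph{Ext-analogues of branching laws}, Proceedings of the International Congress of Mathematicians, Rio de Janeiro 2018, Vol.~II.
\end{thebibliography}
\end{document}
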